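\documentclass[reqno,10pt]{amsart}
\usepackage[a4paper,margin=27mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\Com}{\mathcal C_\hbar}
\newcommand{\tn}[1]{\|#1\|_{\mathcal S^1}}
\newcommand{\hs}[1]{\|#1\|_{\mathcal S^2}}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\dist}{dist}

\title[Optimal trace-norm commutator estimates]{Optimal regularity for semiclassical trace-norm commutator estimates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For smooth functions $a$ and $b$ supported in a cube of $\R^d$, the commutator of $a(X)$ and $b(-i\hbar\nabla)$ has trace norm of order $\hbar^{1-d}$. The known Schatten estimates in terms of $\nabla a$ and $\nabla b$ stop short of the trace class, where their direct analogue is false. In this work, we determine the integrability of the gradients that the trace-norm bound requires. In dimensions one and two it holds for gradients in $L(\log L)^{1/2}$, and neither of the two spaces can be replaced by a larger rearrangement-invariant one. In dimension $d\geq3$, the optimal space is $L^{2d/(d+2)}$. The low-dimensional result follows from an inequality for functions of bounded variation, in which the loss is the geometric mean of two dyadic entropies. We also obtain the sharp logarithmic bound for planar sets of finite perimeter, and a scale-invariant trace-class estimate for gradients in the Hardy space.
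\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A recurring task in semiclassical analysis is to measure how far a function of position is from commuting with a function of momentum. Trace norms of such commutators enter mean-field limits of fermionic systems \cite{BPS,FM} and Szeg\H{o}-type asymptotics, including area laws for the entanglement entropy \cite{LW,LSS}.

Let $Q:=(0,1)^d$, and let $X$ and $P:=-i\nabla$ be the position and momentum operators in $L^2(\R^d)$. For real functions $a$ and $b$ vanishing outside $Q$ and for $\hbar\in(0,1]$, we set
\[
\Com(a,b):=[a(X),b(\hbar P)].
\]
If $a$ and $b$ are smooth, the leading symbol of this operator is $i\hbar\nabla a(x)\cdot\nabla b(\xi)$, and its trace norm is $O(\hbar^{1-d})$. The problem we address is to find the function spaces $Y_1$ and $Y_2$ on $Q$ for which
\begin{equation}\label{eq:main}
\tn{\Com(a,b)}\leq K\,\hbar^{1-d}\,\|\nabla a\|_{Y_1}\|\nabla b\|_{Y_2}\quad\text{for all }\hbar\in(0,1].
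\end{equation}

The symbol suggests $Y_1=Y_2=L^1$, but this is too optimistic. For indicator functions of intervals, the trace norm grows like $\log(1/\hbar)$ \cite{LW}. The corresponding upper bound $\hbar^{1-d}\log(1/\hbar)$ for Lipschitz domains is due to Sobolev \cite{So}. If $d=1$ and $a$ is a unit step, the commutator consists of two Hankel operators, and by Peller's theorem \cite{Pe} it is trace class exactly when $b$ lies in the Besov space $B^1_{1,1}$.

For the product $a(X)b(P)$, Schatten estimates are classical \cite{BiSo,Cw,Si}. Their counterpart for commutators was recently established by Frank \cite[Theorem~1]{Fr}, following \cite{FSZ}:
\begin{equation}\label{eq:frank}
\|[a(X),b(P)]\|_{\mathcal S^p}\leq C_{d,p}\|\nabla a\|_{L^p}\|\nabla b\|_{L^p}\quad\text{if }\max\Big\{1,\frac{2d}{d+2}\Big\}<p<\infty.
\end{equation}
Only $O(\hbar^{-d})$ singular values of $\Com(a,b)$ are significant, so \eqref{eq:frank} and H\"older's inequality lead to \eqref{eq:main} with $Y_1=Y_2=L^p$ in this range of $p$. At $p=1$, estimate \eqref{eq:frank} fails in every dimension, even with the stronger Birman--Solomyak norms on the right-hand side \cite[Theorem~6]{Fr}. These results leave open what the correct hypothesis for the trace norm is.

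Our answer involves the spaces
\[
Z_d:=L(\log L)^{1/2}(Q)\quad\text{if }d\leq2,\qquad Z_d:=L^{2d/(d+2)}(Q)\quad\text{if }d\geq3.
\]
The first one consists of the functions $f$ with $\int_Q|f|\sqrt{\log(e+|f|)}\dd x<\infty$.

\begin{theorem}[Trace-norm estimate]\label{thm:upper}
Let $d\geq1$, and let $a,b\in W^{1,1}_0(Q)$ have gradients in $Z_d$. Then \eqref{eq:main} holds with $Y_1=Y_2=Z_d$ and with $K$ depending only on $d$.
\end{theorem}

\begin{theorem}[Optimality]\label{thm:opt}
Let $Y_1$ and $Y_2$ be rearrangement-invariant Banach function spaces on $Q$. Assume that \eqref{eq:main} holds for all Lipschitz functions $a$ and $b$ vanishing outside $Q$. Then:
\begin{itemize}
\item[(a)] If $d\leq2$ and one of the two spaces is $Z_d$, the other is contained in $Z_d$.
\item[(b)] If $d\leq2$, there is $c>0$ such that $\|\mathbf 1_E\|_{Y_i}\geq c|E|\sqrt{\log(e/|E|)}$ for $i=1,2$ and all $E\subset Q$ of positive measure. In particular, if $Y_i$ is an Orlicz space, then $Y_i\subset Z_d$.
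\item[(c)] If $d\geq3$, both spaces are contained in $Z_d$.
\end{itemize}
\end{theorem}

For instance, if $d\leq2$, then \eqref{eq:main} holds for $L(\log L)^{\alpha_1}\times L(\log L)^{\alpha_2}$ if and only if $\alpha_1,\alpha_2\geq\frac12$. The exponent $\frac12$ for one function cannot be lowered even when the other is Lipschitz.

In low dimensions, Theorem~\ref{thm:upper} is a consequence of an inequality for all functions of bounded variation. Given $a\in BV(\R^d)$ vanishing outside $Q$, write $\|Da\|:=|Da|(\R^d)$. Let $m_j$ be the function equal to $|Da|(L)/|L|$ on each half-open dyadic cube $L$ of side $2^{-j}$. We define
\begin{equation}\label{eq:ent}
H_j(a):=\int_{\R^d}m_j\log\frac{m_j}{m_0}\dd x,\qquad N_\hbar(a):=\|Da\|^{1/2}\big(\|Da\|+H_n(a)\big)^{1/2}.
\end{equation}
Here and below, $n$ is the integer with $2^{-n-1}<\hbar\leq2^{-n}$. Thus $H_n(a)$ is the entropy of $|Da|$ at resolution $\hbar$.

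\begin{theorem}[Entropy estimate]\label{thm:ent}
Let $d\leq2$, and let $a,b\in BV(\R^d)$ vanish outside $Q$. Then, for an absolute constant $C$,
\[
\tn{\Com(a,b)}\leq C\hbar^{1-d}N_\hbar(a)N_\hbar(b)\quad\text{for all }\hbar\in(0,1].
\]
\end{theorem}

\begin{corollary}[Logarithmic enhancements]\label{cor:log}
Under the assumptions of Theorem~\ref{thm:ent},
\begin{equation}\label{eq:log}
\tn{\Com(a,b)}\leq C\hbar^{1-d}\log(e/\hbar)\,\|Da\|\,\|Db\|.
\end{equation}
If, in addition, $b\in W^{1,1}_0(Q)$ and $\nabla b\in Z_d$, then
\begin{equation}\label{eq:sqrtlog}
\tn{\Com(a,b)}\leq C\hbar^{1-d}\sqrt{\log(e/\hbar)}\,\|Da\|\,\|\nabla b\|_{Z_d}.
\end{equation}
Both orders are attained as $\hbar\to0$ with $a=\mathbf 1_Q$. In \eqref{eq:log}, $b$ can be taken to be the indicator function of a box. In \eqref{eq:sqrtlog}, it can be taken from a uniformly Lipschitz family.
\end{corollary}

In the plane, \eqref{eq:log} extends the logarithmic trace-norm bound from Lipschitz domains to all sets of finite perimeter in $Q$, with a constant that depends only on the two perimeters. Our last result requires no condition on the supports, and provides a substitute for \eqref{eq:frank} at $p=1$. We denote the real Hardy space by $\mathcal H^1$.

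\begin{theorem}[Hardy space estimate]\label{thm:hardy}
Let $d\leq2$, and let $a,b\in L^{d/(d-1)}(\R^d)$ have gradients in $\mathcal H^1(\R^d)$. Then $[a(X),b(P)]$ is trace class, and
\[
\tn{[a(X),b(P)]}\leq C\|\nabla a\|_{L^1}^{1/2}\|\nabla a\|_{\mathcal H^1}^{1/2}\|\nabla b\|_{\mathcal H^1}.
\]
\end{theorem}

Here $d/(d-1)=\infty$ if $d=1$. Membership in $L^{d/(d-1)}$ only fixes the additive constants in $a$ and $b$.

The proof of Theorem~\ref{thm:ent} has three levels. First, when $b$ lives on a single cube, a weighted Cauchy--Schwarz inequality shows that only the square root of the $L^1$ norm of a Haj\l asz gradient of $a$ is needed. Second, on a block of consecutive dyadic scales, that norm is controlled by the increment of the entropy across the block. Third, we partition the scales by stopping whenever the entropy of $b$ has grown by one unit. Oscillations that are too fine for the uncertainty principle are handled by the Sobolev inequality on dyadic cubes.

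\begin{remark}[On the tools]
Dividing the kernel of the commutator by a Haj\l asz gradient is an idea from \cite{Fr}. There it is combined with Schur multiplier bounds that require $p>1$, whereas we use a factorization into Hilbert--Schmidt operators. Lemma~\ref{lem:atoms} is a variant of the atomic decomposition of Hardy--Sobolev functions \cite{St,KS}. Step~1 of Lemma~\ref{lem:block} is Doob's $L\log L$ inequality in the form given in \cite{ABPST}. The passage from Theorem~\ref{thm:ent} to Theorem~\ref{thm:upper} is an extrapolation argument in the spirit of \cite{Ya}; the space $L(\log L)^{1/2}$ is also critical for the multiplier theorems of \cite{TW}. Well separated frequencies, which we use for the lower bounds, appear in the counterexamples of \cite{Fr} as well.
\end{remark}

Some questions remain. For $d\leq2$ and $Y_2=L^\infty$, we prove that $Y_1\subset Z_d$ is necessary only when $Y_1$ is an Orlicz space. It would also be of interest to treat the Schatten quasi-norms with $p<1$, which occur in the study of R\'enyi entropies.

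Section~\ref{sec:glo} fixes the notation and recalls the results that we quote. Section~\ref{sec:ent} contains the proof of Theorem~\ref{thm:ent}. Theorems~\ref{thm:upper} and~\ref{thm:hardy} are proved in Section~\ref{sec:spaces}, and Theorem~\ref{thm:opt} and Corollary~\ref{cor:log} in Section~\ref{sec:lower}.

\section{Glossary}\label{sec:glo}

All functions of $X$ or $P$ are real-valued. We write $A\lesssim B$ if $A\leq CB$ with $C$ depending only on $d$ and on auxiliary functions that are fixed once and for all, and $A\approx B$ if also $B\lesssim A$. The norm of $L^p(\R^d)$ is $\|\cdot\|_p$. Functions on $Q$ are extended by zero. We denote by $BV_0$ the set of all $a\in BV(\R^d)\cap L^2(\R^d)$ that vanish outside $Q$; for these, $\|a\|_1\lesssim\|Da\|$. If $d\leq2$, square integrability is automatic.

We begin with the operators. Set $\check v(z):=(2\pi)^{-d}\int v(\xi)e^{i\xi\cdot z}\dd\xi$. If $u,v\in L^2$, then $u(X)v(P)$ is the Hilbert--Schmidt operator with kernel $u(x)\check v(x-y)$, and
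\[
\hs{u(X)v(P)}=(2\pi)^{-d/2}\|u\|_2\|v\|_2.
\]
Its adjoint is $v(P)u(X)$, so the commutator has kernel $(u(x)-u(y))\check v(x-y)$. For bounded $u$ and $v$, the commutator has its usual meaning. It is bilinear, and continuous in operator norm on $L^2\times L^2$ and on $L^\infty\times L^\infty$. Hence its trace norm can be estimated term by term along series that converge in these spaces.

The semiclassical Fourier transform followed by complex conjugation is an antiunitary map that exchanges $X$ and $\hbar P$. Therefore,
\begin{equation}\label{eq:sym}
\tn{\Com(a,b)}=\tn{\Com(b,a)}.
\end{equation}
For orthonormal families $(e_i)$ and $(f_i)$ and any operator $T$, we have
\begin{equation}\label{eq:test}
\tn T\geq\sum_i|\langle e_i,Tf_i\rangle|.
\end{equation}

For $r>0$, let $\|u\|_{(r)}:=\sum_{k\in\Z^d}\|u\|_{L^2(rk+[0,r)^d)}$. Changing $r$ by a bounded factor changes this norm by a bounded factor, and $\|v(\hbar\,\cdot)\|_{(r)}=\hbar^{-d/2}\|v\|_{(\hbar r)}$. The Birman--Solomyak theorem \cite{BiSo}, \cite[Theorem~4.5]{Si} states that $\tn{u(X)v(P)}\lesssim\|u\|_{(1)}\|v\|_{(1)}$. By dilation,
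\begin{equation}\label{eq:BS}
\tn{[u(X),v(P)]}\lesssim\|u\|_{(r)}\|v\|_{(1/r)}\quad\text{for every }r>0.
\end{equation}

We say that $u$ has \emph{spectrum in $B_r$} if its Fourier transform is supported in $\{|\eta|\leq r\}$. For a function $\Psi$ and $j\in\Z$, put $\Psi_j:=2^{jd}\Psi(2^j\cdot)$. Fix a real, even Schwartz function $\varphi$ with spectrum in $B_1$ such that $\int\varphi(x)e^{-ix\cdot\eta}\dd x=1$ for $|\eta|\leq\frac12$. We set
\[
S_ja:=\varphi_j*a,\qquad V(a):=\sup_{j\geq0}2^{j(1-d/2)}\|a-S_ja\|_{(2^{-j})}.
\]
Then $S_ja$ has spectrum in $B_{2^j}$, and $\|\nabla S_ja\|_1\lesssim\|Da\|$.

Next, let $\mathcal D_j$ be the family of half-open dyadic cubes of side $2^{-j}$. The functions $m_j$ in \eqref{eq:ent} form a martingale, and $m_{j+1}\leq2^dm_j$. With the convention that the integrand vanishes where $m_t=0$, we thus have for $0\leq s\leq t$
\begin{equation}\label{eq:incr}
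0\leq H_t(a)-H_s(a)=\int m_t\log\frac{m_t}{m_s}\dd x\leq(t-s)\,d\log2\;\|Da\|.
\end{equation}
Moreover, $H_j(\lambda a)=\lambda H_j(a)$ for $\lambda>0$. If $0\neq a\in W^{1,p}_0(Q)$ with $1<p\leq\infty$, and $p'$ is the conjugate exponent, two applications of Jensen's inequality give
\begin{equation}\label{eq:jensen}
H_j(a)\leq\int_Q|\nabla a|\log\frac{|\nabla a|}{\|\nabla a\|_1}\dd x\leq p'\,\|\nabla a\|_1\log\frac{\|\nabla a\|_p}{\|\nabla a\|_1}.
\end{equation}

A function $w\geq0$ is a \emph{Haj\l asz gradient} of $u$ \cite{Ha} if
\[
|u(x)-u(y)|\leq|x-y|\big(w(x)+w(y)\big)
\]
for all $x,y$ outside a null set. By a theorem of Koskela and Saksman \cite{KS}, if $\nabla u\in\mathcal H^1$, then $u$ has a Haj\l asz gradient with $\|w\|_1\lesssim\|\nabla u\|_{\mathcal H^1}$.

An \emph{atom} on a cube $R$ of side $\ell$ is a Lipschitz function $\beta$ that vanishes outside $R$. Its \emph{cost} is $|\beta|_*:=|R|\Lip(\beta)$. Clearly,
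\begin{equation}\label{eq:atomLq}
\|\beta\|_q\lesssim\ell^{1-d+d/q}|\beta|_*\quad\text{for }1\leq q\leq\infty,
\end{equation}
and $\beta(\hbar\,\cdot)$ is an atom on $\hbar^{-1}R$ of cost $\hbar^{1-d}|\beta|_*$.

We will use Whitney partitions of unity in the following form (see \cite[Section~1.4]{Ho}). If $\delta:\R^d\to[0,\infty)$ is $1$-Lipschitz, there are cubes with bounded overlap, on each of which $\delta$ is comparable to the side length $\ell$. Each cube carries a function $0\leq\theta\leq1$, supported in it and with $\Lip(\theta)\lesssim1/\ell$, and these functions add up to $1$ on $\{\delta>0\}$.

Finally, we refer to \cite{BeSh} for rearrangement-invariant spaces $Y$, which we identify with their representations on $(0,1)$. We write $f^*$ for the nonincreasing rearrangement of $|f|$, and $\omega_Y(t):=\|\mathbf 1_{(0,t)}\|_Y$. The function $\omega_Y(t)/t$ is nonincreasing, and $\omega_Y(1)\|f\|_1\leq\|f\|_Y$. For $d\leq2$, we norm $Z_d$ by
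\[
\|f\|_{Z_d}:=\int_0^1f^*(t)\sqrt{\log(e/t)}\dd t,
\]
which is equivalent to the Orlicz norm associated with $t\sqrt{\log(e+t)}$.

\section{Analysis of the entropy estimate}\label{sec:ent}

We treat the three levels of the argument in separate subsections. Except in Lemma~\ref{lem:osc} and in the final step, the dimension is arbitrary.

\subsection{On a single cube}

The first lemma controls the fine oscillations. In the plane, it rests on the fact that the constant in the embedding of $BV$ into $L^2$ does not depend on the size of the square; see \cite[Remark~3.50]{AFP}.

\begin{lemma}\label{lem:osc}
\textup{(i)} If $d\leq2$, $a\in L^{d/(d-1)}(\R^d)$, and $Da$ is a finite measure, then
\[
\|a-S_ja\|_{(2^{-j})}\lesssim2^{j(d/2-1)}\|Da\|\quad\text{for all }j\in\Z.
\]
In particular, $V(a)\lesssim\|Da\|$.

\textup{(ii)} If $d\geq3$, $p=2d/(d+2)$, and $a\in W^{1,p}_0(Q)$, then $V(a)\lesssim\|\nabla a\|_p$.
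\end{lemma}

\begin{proof}
Let $r:=2^{-j}$ and
\begin{equation}\label{eq:u}
u:=a-S_ja=\int\varphi_j(z)\big(a-a(\cdot-z)\big)\dd z.
\end{equation}
In case (i), this gives $\|Du\|+r^{-1}\|u\|_1\lesssim\|Da\|$. For $L\in\mathcal D_j$, the rescaled Sobolev inequality reads
\[
\|u\|_{L^2(L)}\lesssim r^{1-d/2}\big(|Du|(\operatorname{int}L)+r^{-1}\|u\|_{L^1(L)}\big),
\]
and we sum over $L$.

In case (ii), it reads $\|u\|_{L^2(L)}\lesssim\|\nabla u\|_{L^p(L)}+r^{-1}\|u\|_{L^p(L)}$. Translating a function $g$ increases the norm $\sum_{L\in\mathcal D_j}\|g\|_{L^p(L)}$ by a factor of at most $2^d$. Hence \eqref{eq:u} and Minkowski's inequality yield
\[
\|u\|_{(r)}\lesssim\sum_{L\in\mathcal D_j}\|\nabla a\|_{L^p(L)}\leq r^{-d(1-1/p)}\|\nabla a\|_p=r^{1-d/2}\|\nabla a\|_p.
\]
Here we applied H\"older's inequality to the $r^{-d}$ cubes that meet $Q$.
\end{proof}

The next lemma is the origin of the exponent $\frac12$.

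\begin{lemma}\label{lem:CS}
Let $\beta$ be an atom on a cube $R$ of side $\ell$. Let $u$ be bounded, with spectrum in $B_\ell$, with $\nabla u\in L^1$, and with a Haj\l asz gradient $w\in L^1$. Then
\[
\tn{[u(X),\beta(P)]}\lesssim\|w\|_1^{1/2}\|\nabla u\|_1^{1/2}\,|\beta|_*.
\]
\end{lemma}

\begin{proof}
Adding $\varepsilon e^{-|x|}$ to $w$ and letting $\varepsilon\to0$ at the end, we may assume that $w>0$. Let $T$ be the commutator and $t(x,y)=(u(x)-u(y))\check\beta(x-y)$ its kernel. Let $T_1$ and $T_2$ be the operators with kernels
\[
t_1(x,y):=\frac{w(x)^{1/2}\,t(x,y)}{w(x)+w(y)},\qquad t_2(x,y):=\frac{t(x,y)\,w(y)^{1/2}}{w(x)+w(y)}.
\]
Then $t=w(x)^{1/2}t_1+t_2\,w(y)^{1/2}$, and
\[
|t_1|^2+|t_2|^2=\frac{|t|^2}{w(x)+w(y)}\leq|x-y|\,|u(x)-u(y)|\,|\check\beta(x-y)|^2.
\]
Since $\|u(\cdot+z)-u\|_1\leq|z|\,\|\nabla u\|_1$, Plancherel's theorem gives
\begin{equation}\label{eq:T12}
\hs{T_1}^2+\hs{T_2}^2\leq\|\nabla u\|_1\int|z|^2|\check\beta(z)|^2\dd z\lesssim\|\nabla u\|_1\,|R|\Lip(\beta)^2.
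\end{equation}

Let $\Pi:=\mathbf 1_{3R}(P)$. Multiplication by $u$ enlarges Fourier supports by at most $\ell$, so $u(X)\beta(P)=\Pi\,u(X)\beta(P)\,\Pi$. Taking adjoints, we obtain $T=\Pi T\Pi$. Functions in the range of $\Pi$ are bounded, and $W:=w^{1/2}(X)\Pi$ is Hilbert--Schmidt with $\hs W^2\approx|R|\,\|w\|_1$. Testing the identity for $t$ against two functions in the range of $\Pi$, we find
\[
T=W^*T_1\Pi+\Pi T_2W.
\]
Thus $\tn T\leq\hs W(\hs{T_1}+\hs{T_2})$, and \eqref{eq:T12} completes the proof.
\end{proof}

When both functions are smooth at dual scales, the $L^1$ norms of the gradients suffice.

\begin{lemma}\label{lem:band}
Let $r>0$. Let $u,v\in L^2$ have integrable gradients and spectra in $B_r$ and $B_{1/r}$, respectively. Then $\tn{[u(X),v(P)]}\lesssim\|\nabla u\|_1\|\nabla v\|_1$.
\end{lemma}

\begin{proof}
Both sides are invariant under dual dilations of $u$ and $v$, so we may take $r=1$. Fix $\chi\in C_c^\infty(\R^d)$ equal to $1$ on $B_1$, and let $\psi:=\check\chi$. Then $\nabla u=\psi*\nabla u$, and
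\[
z\,\check v(z)=i(2\pi)^{-d}\chi(z)\int\nabla v(\xi_0)\,e^{i\xi_0\cdot z}\dd\xi_0.
\]
Writing $u(x)-u(y)=(x-y)\cdot\int_0^1\nabla u(y+s(x-y))\dd s$, we see that the kernel of the commutator equals
\[
i(2\pi)^{-d}\iint\nabla u(x_0)\cdot\nabla v(\xi_0)\;e^{i\xi_0\cdot(x-y)}\kappa(x-x_0,y-x_0)\dd x_0\dd\xi_0,
\]
where $\kappa(x,y):=\chi(x-y)\int_0^1\psi(y+s(x-y))\dd s$. The function $\kappa$ is Schwartz on $\R^{2d}$, so it is the kernel of a trace-class operator. The commutator is therefore an integral of unitary conjugates of one fixed trace-class operator, against the weight $\nabla u(x_0)\cdot\nabla v(\xi_0)$.
\end{proof}

\subsection{On a block of scales}

Here, we show that the part of a function lying between two dyadic scales has a Haj\l asz gradient controlled by the increment of the entropy.

\begin{lemma}\label{lem:block}
Let $a\in BV_0$, and let $0\leq s\leq t$ be integers. There is a function $w\geq0$ such that
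\begin{gather}
\|w\|_1\lesssim\|Da\|+H_t(a)-H_s(a),\label{eq:w1}\\
w(x)\leq(1+2^t|x-y|)^{d+1}w(y)\quad\text{for all }x,y,\label{eq:w2}
\end{gather}
and such that, for each integer $J\in[s,t]$, the function $u:=S_Ja-S_sa$ satisfies, for all $x,y$,
\begin{equation}\label{eq:w3}
|u(x)|\leq2^{-s}w(x),\qquad|u(x)-u(y)|\leq|x-y|\big(w(x)+w(y)\big).
\end{equation}
\end{lemma}

\begin{proof}
We show that a fixed multiple of
\[
w(x):=\max_{s\leq j\leq t}\ \sup_{y\in\R^d}\frac{m_j(y)}{(1+2^j|x-y|)^{d+1}}
\]
has the required properties. Inequality \eqref{eq:w2} is immediate. We proceed in three steps.

\smallskip
\emph{Step 1. The function $m^*:=\max_{s\leq j\leq t}m_j$ satisfies \eqref{eq:w1}.}

Let $L\in\mathcal D_s$, and let $c$ be the value of $m_s$ on $L$. If $c=0$, then $m^*=0$ on $L$. Otherwise, for $\lambda>c$ the set $L\cap\{m^*>\lambda\}$ is a disjoint union of cubes on which the average of $m_t$ exceeds $\lambda$. Its measure is thus at most $\lambda^{-1}\int_{L\cap\{m^*>\lambda\}}m_t\dd x$. Integrating over $\lambda>c$ and using $p\log(q/p)\leq q/e$, we obtain
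\[
\int_L(m^*-c)\dd x\leq\int_Lm_t\log\frac{m^*}{c}\dd x\leq\int_Lm_t\log\frac{m_t}{m_s}\dd x+\frac1e\int_Lm^*\dd x.
\]
We absorb the last term, sum over $L$, and use \eqref{eq:incr}.

\smallskip
\emph{Step 2. We have $\|w\|_1\lesssim\|m^*\|_1$.}

If $w(x)>\lambda$, there are $j\in[s,t]$ and $L\in\mathcal D_j$ with $m_j>\lambda(1+2^j\dist(x,L))^{d+1}$ on $L$. Choose $k\geq0$ with $2^k\leq1+2^j\dist(x,L)<2^{k+1}$. Then $x\in2^{k+2}L$ and $L\subset\{m^*>2^{k(d+1)}\lambda\}$. Passing to the maximal dyadic cubes of this set, we get
\[
|\{w>\lambda\}|\leq\sum_{k\geq0}2^{(k+2)d}\,\big|\{m^*>2^{k(d+1)}\lambda\}\big|.
\]
Integration in $\lambda$ proves the claim, and hence \eqref{eq:w1}.

\smallskip
\emph{Step 3. We prove \eqref{eq:w3}, up to a constant.}

Let $\Psi$ be a fixed Schwartz function, $j\in[s,t]$, and $|x'-x|\leq2^{-j}$. Then
\[
\big(|\Psi_j|*|Da|\big)(x')\lesssim\sum_{L\in\mathcal D_j}\frac{|Da|(L)/|L|}{(1+2^j\dist(x,L))^{2d+2}}\lesssim w(x).
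\]
In particular, $|\nabla S_ja(x')|\lesssim w(x)$. The Fourier transform of $\varphi_1-\varphi_0$ vanishes near the origin, so this function is the divergence of a Schwartz vector field. Hence $|S_{j+1}a-S_ja|\lesssim2^{-j}w$, and by summation
\begin{equation}\label{eq:tail}
|S_Ja-S_ja|\lesssim2^{-j}w\quad\text{for }s\leq j\leq J.
\end{equation}
The case $j=s$ gives the first inequality in \eqref{eq:w3}, and also the second one when $|x-y|>2^{-s}$.

If $|x-y|\leq2^{-s}$, let $j\in[s,J]$ be the largest integer with $|x-y|\leq2^{-j}$, and write $u=(S_Ja-S_ja)+(S_ja-S_sa)$. The gradient of the second term is $\lesssim w(x)$ on the segment $[x,y]$. The first term vanishes if $j=J$. If $j<J$, then $2^{-j}<2|x-y|$, and we apply \eqref{eq:tail} at $x$ and at $y$.
\end{proof}

Next, we convert a Haj\l asz gradient into atoms, keeping track of their sizes.

\begin{lemma}\label{lem:atoms}
Let $v$ have a Haj\l asz gradient $w\in L^1$.

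\textup{(i)} There are a constant $c$ and atoms $\beta_i$ with $v=c+\sum_i\beta_i$ and $\sum_i|\beta_i|_*\lesssim\|w\|_1$. The series converges absolutely in $L^{d/(d-1)}$.

\textup{(ii)} Assume, in addition, that for some $0<\ell_1\leq\ell_0<\infty$ and all $\xi,\eta$,
\[
|v(\xi)|\leq\ell_0w(\xi),\qquad w(\xi)\leq(1+|\xi-\eta|/\ell_1)^{d+1}w(\eta).
\]
Then we may take $c=0$ and cubes whose sides $\ell$ satisfy $\ell_1\lesssim\ell\lesssim\ell_0$. The series also converges absolutely in $L^2$.
\end{lemma}

\begin{proof}
In case (i), put $\ell_1:=0$ and $\ell_0:=\infty$. For $k\in\Z$, let $E_k$ be the set $\{w\leq2^k\}$ with the exceptional null set removed. It is nonempty, and $v$ is $2^{k+1}$-Lipschitz on it. Let $v_k$ be a $2^{k+1}$-Lipschitz extension of $v|_{E_k}$ to $\R^d$. In case (ii), we truncate $v_k$ at $\pm2^k\ell_0$, which does not affect its values on $E_k$.

The difference $v_{k+1}-v_k$ vanishes on $E_k$. Consequently,
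\[
|v_{k+1}-v_k|\lesssim2^k\delta_k,\quad\text{where }\delta_k:=\min\big\{\ell_0,\max\{\ell_1,\dist(\cdot,E_k)\}\big\}.
\]
Let $(\theta_{k,i})_i$ be a Whitney partition of unity for $\delta_k$, with cubes $R_{k,i}$. The functions $\beta_{k,i}:=\theta_{k,i}(v_{k+1}-v_k)$ are atoms with $\Lip(\beta_{k,i})\lesssim2^k$, and their sum over $i$ is $v_{k+1}-v_k$. We discard those that vanish identically.

We claim that $w\gtrsim2^k$ almost everywhere on each remaining cube $R_{k,i}$. If $\delta_k>\ell_1$ throughout the cube, the cube does not meet $E_k$, and the claim is clear. Otherwise, we are in case (ii) and the side of the cube is $\lesssim\ell_1$. The cube contains an open set on which $v_{k+1}\neq v_k$, and hence a point where $w>2^k$. The claim then follows from the assumption on $w$. By bounded overlap, for some $c_1>0$ depending only on $d$,
\[
\sum_{k,i}|\beta_{k,i}|_*\lesssim\sum_k2^k\,|\{w\geq c_12^k\}|\lesssim\|w\|_1.
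\]

The assertions on absolute convergence follow from \eqref{eq:atomLq}. Since $v_l\to v$ almost everywhere as $l\to\infty$, we have $v-\sum_{l\geq k}\sum_i\beta_{l,i}=v_k$. As $k\to-\infty$, the Lipschitz constant of $v_k$ tends to zero, so $v-\sum_{l,i}\beta_{l,i}$ is constant. In case (ii), this constant is zero because $|v_k|\leq2^k\ell_0$.
\end{proof}

We can now estimate the contribution of one block of scales of $b$. It involves only the entropy of $a$ on the dual block.

\begin{proposition}\label{prop:block}
Let $a,b\in BV_0$ satisfy $\|Da\|+V(a)\leq1$ and $\|Db\|\leq1$. Let $0\leq k<k'\leq n$ be integers, and put $s:=n-k'$ and $t:=n-k$. Then
\[
\tn{\Com(a,S_{k'}b-S_kb)}\lesssim\hbar^{1-d}\big(1+H_t(a)-H_s(a)\big)^{1/2}\big(1+H_{k'}(b)-H_k(b)\big).
\]
\end{proposition}

\begin{proof}
Let $v:=(S_{k'}b-S_kb)(\hbar\,\cdot)$. It has spectrum in $B_{2^{-s}}$, and $\|\nabla v\|_1\lesssim\hbar^{1-d}$. By Lemma~\ref{lem:band},
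\[
\tn{[(S_sa)(X),v(P)]}\lesssim\hbar^{1-d}.
\]

It remains to treat $a-S_sa$. We apply Lemma~\ref{lem:block} to $b$ on the scales $[k,k']$, then Lemma~\ref{lem:atoms}(ii) with $\ell_0=2^{-k}$ and $\ell_1=2^{-k'}$, and then we dilate. This gives $v=\sum_i\beta_i$ in $L^2$, where the $\beta_i$ are atoms on cubes of sides $2^s\lesssim\ell\lesssim2^t$, and
\begin{equation}\label{eq:cost}
\sum_i|\beta_i|_*\lesssim\hbar^{1-d}\big(1+H_{k'}(b)-H_k(b)\big).
\end{equation}

Fix one such atom $\beta$, on a cube of side $\ell$. After enlarging the cube by a bounded factor, we find an integer $J\in[s,t]$ with $2^J\leq\ell\lesssim2^J$. We split
\[
a-S_sa=(S_Ja-S_sa)+(a-S_Ja).
\]
By Lemma~\ref{lem:CS}, with the Haj\l asz gradient that Lemma~\ref{lem:block} provides for $a$ on $[s,t]$,
\[
\tn{[(S_Ja-S_sa)(X),\beta(P)]}\lesssim\big(1+H_t(a)-H_s(a)\big)^{1/2}|\beta|_*.
\]
The atom meets a bounded number of grid cubes of side $2^J$. Thus \eqref{eq:BS} and \eqref{eq:atomLq} give
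\begin{equation}\label{eq:high}
\tn{[(a-S_Ja)(X),\beta(P)]}\lesssim\|a-S_Ja\|_{(2^{-J})}\|\beta\|_2\lesssim2^{J(d/2-1)}\ell^{1-d/2}|\beta|_*\lesssim|\beta|_*.
\end{equation}
We sum over the atoms and use \eqref{eq:cost}.
\end{proof}

\subsection{On the partition of the scales}

We choose the blocks by a stopping rule. The resulting estimate holds in every dimension.

\begin{theorem}\label{thm:general}
Let $a,b\in BV_0$, and let $A,B\in(0,\infty)$ satisfy $A\geq\|Da\|+V(a)$ and $B\geq\|Db\|+V(b)$. Then
\[
\tn{\Com(a,b)}\lesssim\hbar^{1-d}\big(A(A+H_n(a))\big)^{1/2}\big(B(B+H_n(b))\big)^{1/2}.
\]
\end{theorem}

\begin{proof}
By homogeneity, we may assume that $A=B=1$. By \eqref{eq:sym}, we may also assume that $H_n(b)\leq H_n(a)$. We write
\[
b=S_0b+(S_nb-S_0b)+(b-S_nb).
\]

\smallskip
\emph{Step 1. The first and the last term each contribute $\lesssim\hbar^{1-d}$.}

The rapid decay of $\varphi$ gives $\|S_0b\|_{(1)}\lesssim\|b\|_1\lesssim1$. Likewise, $\|a\|_{(1)}\leq\|S_0a\|_{(1)}+V(a)\lesssim1$. Lemma~\ref{lem:band} yields $\tn{\Com(S_na,S_0b)}\lesssim\hbar^{1-d}$. Applying \eqref{eq:BS} with $r=2^{-n}$ and with $r=1$, we obtain
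\begin{align*}
\tn{\Com(a-S_na,S_0b)}&\lesssim\|a-S_na\|_{(2^{-n})}\,\hbar^{-d/2}\|S_0b\|_{(1)}\lesssim\hbar^{1-d},\\
\tn{\Com(a,b-S_nb)}&\lesssim\|a\|_{(1)}\,\hbar^{-d/2}\|b-S_nb\|_{(2^{-n})}\lesssim\hbar^{1-d}.
\end{align*}

\smallskip
\emph{Step 2. We estimate the middle term.}

Set $k_0:=0$. If $k_{i-1}<n$, let $k_i$ be the smallest integer $k\in(k_{i-1},n]$ with $H_k(b)-H_{k_{i-1}}(b)\geq1$, and let $k_i:=n$ if there is no such integer. The procedure ends with $k_M=n$, where $M\leq1+H_n(b)$. By \eqref{eq:incr},
\[
H_{k_i}(b)-H_{k_{i-1}}(b)\leq1+d\log2\quad\text{for all }i.
\]
The numbers $\Delta_i:=H_{n-k_{i-1}}(a)-H_{n-k_i}(a)$ are nonnegative and add up to $H_n(a)$. Proposition~\ref{prop:block} and the Cauchy--Schwarz inequality give
\[
\hbar^{d-1}\tn{\Com(a,S_nb-S_0b)}\lesssim\sum_{i=1}^M(1+\Delta_i)^{1/2}\leq M^{1/2}\big(M+H_n(a)\big)^{1/2}.
\]
Since $M\leq1+H_n(b)\leq1+H_n(a)$, the proof is complete.
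\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ent}]
By Lemma~\ref{lem:osc}(i), we may apply Theorem~\ref{thm:general} with $A=C\|Da\|$ and $B=C\|Db\|$.
\end{proof}

\section{Analysis of the Zygmund, Lebesgue, and Hardy space estimates}\label{sec:spaces}

\subsection{On compactly supported functions}

We first recall the Lipschitz truncation of \cite{AF}, with the $L^1$ bound that we need.

\begin{lemma}\label{lem:trunc}
Let $a\in W^{1,1}_0(Q)$, $f:=|\nabla a|$, and $\lambda>0$. There is a function $a_\lambda$ vanishing outside $Q$ such that
\[
\Lip(a_\lambda)\lesssim\lambda,\qquad\|\nabla(a-a_\lambda)\|_1\lesssim\int_{\{f>\lambda/2\}}f\dd x.
\]
\end{lemma}

\begin{proof}
Let $G$ be the Hardy--Littlewood maximal function of $f$. By the Poincar\'e inequality, at a Lebesgue point $x$ the value $a(x)$ differs from the average of $a$ on $B(x,r)$ by at most $CrG(x)$. Hence $|a(x)-a(y)|\lesssim|x-y|(G(x)+G(y))$ at Lebesgue points. For $x\in Q$ and $r=2\dist(x,\partial Q)$, the function $a$ vanishes on a fixed fraction of $B(x,r)$, so that also $|a(x)|\lesssim\dist(x,\partial Q)\,G(x)$.

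Thus $a$ is $C\lambda$-Lipschitz on the union of $\R^d\setminus Q$ and the set of Lebesgue points where $G\leq\lambda$. Let $a_\lambda$ be a Lipschitz extension from this union with the same constant. Then
\[
\|\nabla(a-a_\lambda)\|_1\leq\int_{\{G>\lambda\}}(f+C\lambda)\dd x\leq\int_{\{f>\lambda/2\}}f\dd x+C'\lambda\,|\{G>\lambda\}|.
\]
The weak-type inequality $\lambda|\{G>\lambda\}|\lesssim\int_{\{f>\lambda/2\}}f\dd x$ completes the proof.
\end{proof}

Truncating at doubly exponential heights turns the entropy bound into a bound in $Z_d$.

\begin{lemma}\label{lem:extra}
Let $d\leq2$, and let $a\in W^{1,1}_0(Q)$ with $\nabla a\in Z_d$. Then $a=\sum_{m\geq0}a^m$ in $L^2$, where the $a^m$ are Lipschitz, vanish outside $Q$, and satisfy
\[
\sum_{m\geq0}N_\hbar(a^m)\lesssim\|\nabla a\|_{Z_d}\quad\text{for all }\hbar\in(0,1].
\]
\end{lemma}

\begin{proof}
Let $f:=|\nabla a|$, and normalize $\|f\|_{Z_d}=1$, so that $\int f\sqrt{\log(e+f)}\dd x\lesssim1$. With $\lambda_m:=\exp(2^m)$, set
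\[
a^0:=a_{\lambda_0},\qquad a^m:=a_{\lambda_m}-a_{\lambda_{m-1}}\quad\text{for }m\geq1.
\]
By Lemma~\ref{lem:trunc}, the series $\sum_ma^m$ converges to $a$ in $W^{1,1}_0(Q)$, and hence in $L^2$. The numbers $\sigma_m:=\|\nabla a^m\|_1$ satisfy
\[
\sum_{m\geq0}2^{m/2}\sigma_m\lesssim1+\int f\sum_{m\geq1}2^{m/2}\mathbf 1_{\{f>\lambda_{m-1}/2\}}\dd x\lesssim1+\int f\sqrt{\log(e+f)}\dd x\lesssim1.
\]

If $\sigma_m>0$, then \eqref{eq:jensen} with $p=\infty$ gives
\[
N_\hbar(a^m)^2\leq\sigma_m^2\big(1+\log(C\lambda_m/\sigma_m)\big).
\]
The right-hand side is $\lesssim2^m\sigma_m^2$ if $\sigma_m\geq1/\lambda_m$. Otherwise, it is at most $\sigma_m^2(1+\log(C/\sigma_m^2))\lesssim\sigma_m\leq1/\lambda_m$. In all cases $N_\hbar(a^m)\lesssim2^{m/2}\sigma_m+\lambda_m^{-1/2}$, and we sum over $m$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
If $d\leq2$, we decompose $a$ and $b$ by Lemma~\ref{lem:extra}. Theorem~\ref{thm:ent} then yields
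\[
\tn{\Com(a,b)}\leq\sum_{m,m'}\tn{\Com(a^m,b^{m'})}\lesssim\hbar^{1-d}\|\nabla a\|_{Z_d}\|\nabla b\|_{Z_d}.
\]

If $d\geq3$, let $p:=2d/(d+2)>1$. Then $a,b\in W^{1,p}_0(Q)\subset BV_0$. By Lemma~\ref{lem:osc}(ii) and \eqref{eq:jensen},
\[
\|Da\|+V(a)+H_n(a)\lesssim\|\nabla a\|_p,
\]
and similarly for $b$. We conclude by Theorem~\ref{thm:general}.
\end{proof}

\subsection{On the whole space}

\begin{proof}[Proof of Theorem~\ref{thm:hardy}]
Let $w_a$ and $w_b$ be Haj\l asz gradients of $a$ and $b$ with $\|w_a\|_1\lesssim\|\nabla a\|_{\mathcal H^1}$ and $\|w_b\|_1\lesssim\|\nabla b\|_{\mathcal H^1}$. By Lemma~\ref{lem:atoms}(i), $b=c+\sum_i\beta_i$ in $L^{d/(d-1)}$ with $\sum_i|\beta_i|_*\lesssim\|w_b\|_1$. If $d=2$, then $c=0$ because $b\in L^2$. If $d=1$, the constant does not contribute to the commutator.

Let $\beta$ be one of the atoms, on a cube of side $\ell$, and choose $J\in\Z$ with $2^J\leq\ell<2^{J+1}$. The function $S_Ja$ is bounded, has spectrum in $B_\ell$, and has the Haj\l asz gradient $|\varphi_J|*w_a$. By Lemma~\ref{lem:CS},
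\[
\tn{[(S_Ja)(X),\beta(P)]}\lesssim\|w_a\|_1^{1/2}\|\nabla a\|_1^{1/2}|\beta|_*.
\]
Arguing as in \eqref{eq:high} and using Lemma~\ref{lem:osc}(i), we also have
\[
\tn{[(a-S_Ja)(X),\beta(P)]}\lesssim\|\nabla a\|_1|\beta|_*.
\]
Since $\|\nabla a\|_1\lesssim\|\nabla a\|_{\mathcal H^1}$, summation over the atoms gives the result.
\end{proof}

\section{Analysis of the lower bounds}\label{sec:lower}

\subsection{On dimensions one and two}

Throughout this subsection, $\hbar\leq1/(12\pi)$. We set
\[
\nu_j:=2\pi\,3^j,\qquad\delta:=3\pi\hbar,\qquad Q':=(\tfrac14,\tfrac34)^{d-1},
\]
and we let $N\geq1$ be the largest integer with $\hbar\nu_N\leq\frac12$. Thus $N\approx\log(1/\hbar)\approx\log(1/\delta)$. If $d=1$, all factors that depend on $x'=(x_2,\dots,x_d)$ are omitted.

The following lemma is an elementary version of the necessity part of Peller's theorem.

\begin{lemma}\label{lem:lower}
Let $a,b\in BV_0$, and assume that $a=1$ on $(\delta,\frac12)\times Q'$. Then
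\[
\tn{\Com(a,b)}\gtrsim\hbar^{1-d}\sum_{j=1}^N\Big|\int e^{i\nu_j\xi_1}\dd D_1b(\xi)\Big|.
\]
\end{lemma}

\begin{proof}
The commutator has kernel $(a(x)-a(y))k(x-y)$, where
\[
k(z):=(2\pi\hbar)^{-d}\int b(\xi)e^{i\xi\cdot z/\hbar}\dd\xi
\]
is continuous. Let $t_j:=\hbar\nu_j$ and $A_j:=(t_j/2,3t_j/4)\times Q'$ for $1\leq j\leq N$. The boxes $A_j$ are pairwise disjoint, and $a=1$ on them. The boxes $A_j-t_je_1$ are also pairwise disjoint, and $a=0$ on them.

Subdivide each $A_j$ into small boxes $q$. We apply \eqref{eq:test} to the orthonormal families $|q|^{-1/2}\mathbf 1_q$ and $|q|^{-1/2}\mathbf 1_{q-t_je_1}$. As the diameters of the boxes tend to zero, the term associated with $q$ is $|q|(|k(t_je_1)|+o(1))$, uniformly in $q$. Hence
\[
\tn{\Com(a,b)}\geq\sum_{j=1}^N|A_j|\,|k(t_je_1)|\approx\hbar^{1-d}\sum_{j=1}^N\nu_j\Big|\int b(\xi)e^{i\nu_j\xi_1}\dd\xi\Big|.
\]
An integration by parts completes the proof.
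\end{proof}

Next, we construct functions $b$ whose derivative has a prescribed distribution and is aligned with a lacunary sum. Let
\[
G_N(\tau):=\sqrt{2/N}\,\sum_{j=1}^N\cos(\nu_j\tau),\qquad\tau\in(0,1).
\]
By the theorem of Salem and Zygmund \cite{SZ}, $G_N$ converges in distribution to a standard Gaussian variable $G$. Consequently, $G_N^*\to G^*$ pointwise on $(0,1)$, and $G^*(t)\gtrsim\sqrt{\log(e/t)}$ for $t\leq\frac12$. If $f\geq0$ is bounded and nonincreasing on $(0,1)$, Fatou's lemma gives
\begin{equation}\label{eq:fatou}
\liminf_{N\to\infty}\int_0^1f\,G_N^*\dd t\gtrsim\int_0^{1/2}f(t)\sqrt{\log(e/t)}\dd t\gtrsim\|f\|_{Z_d}.
\end{equation}

Fix such an $f$. The level sets of $G_N$ are finite. Therefore the function
\[
\sigma(\tau):=\big|\{\tau'\in(0,1):|G_N(\tau')|>|G_N(\tau)|\}\big|
\]
is uniformly distributed on $(0,1)$, and $|G_N|=G_N^*\circ\sigma$. Put $g:=\operatorname{sign}(G_N)\,f\circ\sigma$. Since $3^j$ is odd, both $G_N$ and $g$ change sign under a shift by $\frac12$, so $\int_0^1g\dd\tau=0$. Fix $\chi\in C_c^\infty((0,1)^{d-1})$ with $0\leq\chi\leq1$ and $\chi=1$ on $Q'$, and define on $Q$
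\[
b_{f,\hbar}(\xi):=\chi(\xi')\int_0^{\xi_1}g(\tau)\dd\tau.
\]
Extended by zero, this function is Lipschitz. We have $|\nabla b_{f,\hbar}|\lesssim|g(\xi_1)|+\|f\|_1$, and $|g|$ is equimeasurable with $f$. Hence
\begin{equation}\label{eq:bnorm}
\|\nabla b_{f,\hbar}\|_Y\lesssim\|f\|_Y
\end{equation}
for every rearrangement-invariant space $Y$. For any $a$ as in Lemma~\ref{lem:lower}, taking real parts in that lemma gives
\begin{equation}\label{eq:blower}
\tn{\Com(a,b_{f,\hbar})}\gtrsim\hbar^{1-d}\sqrt N\int_0^1g\,G_N\dd\tau=\hbar^{1-d}\sqrt N\int_0^1f\,G_N^*\dd t.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:opt}\textup{(a)} and \textup{(b)}]
By \eqref{eq:sym}, the roles of $Y_1$ and $Y_2$ may be exchanged. Let $a(x):=\eta(x_1)\chi(x')$, where $\eta$ is continuous, vanishes outside $(0,1)$, equals $1$ on $[\delta,\frac12]$, and is affine on $[0,\delta]$ and on $[\frac12,1]$. Then
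\[
\|\nabla a\|_{Y_1}\lesssim\omega_{Y_1}(1)+\frac{\omega_{Y_1}(\delta)}{\delta}\lesssim\frac{\omega_{Y_1}(\delta)}{\delta}.
\]
We insert $a$ and $b_{f,\hbar}$ into \eqref{eq:main}, use \eqref{eq:bnorm} and \eqref{eq:blower}, and let $\hbar\to0$. In view of \eqref{eq:fatou},
\begin{equation}\label{eq:nec}
\|f\|_{Z_d}\lesssim K\,\|f\|_{Y_2}\,\liminf_{\delta\to0}\frac{\omega_{Y_1}(\delta)}{\delta\sqrt{\log(1/\delta)}}
\end{equation}
for every nonzero, bounded, nonincreasing $f\geq0$.

If $Y_1=Z_d$, the lower limit is finite. By monotone convergence, \eqref{eq:nec} then gives $Y_2\subset Z_d$, which is (a).

For general $Y_1$, the choice $f=1$ shows that the lower limit is positive. This is the inequality in (b). If $Y_1$ is the Orlicz space of a Young function $\Phi$, then $\omega_{Y_1}(t)$ is comparable to $1/\Phi^{-1}(1/t)$. Hence $\Phi^{-1}(s)\leq Cs/\sqrt{\log s}$ for large $s$. It follows that $\Phi(r)\geq c\,r\sqrt{\log r}$ for large $r$, and so $Y_1\subset Z_d$.
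\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:log}]
By \eqref{eq:incr}, $N_\hbar(a)\lesssim\|Da\|\sqrt{\log(e/\hbar)}$. Thus \eqref{eq:log} follows from Theorem~\ref{thm:ent}. For \eqref{eq:sqrtlog}, we first decompose $b$ by Lemma~\ref{lem:extra}.

Now let $a=\mathbf 1_Q$. If $b$ is the indicator function of $Q\cap\{\xi_1<\frac12\}$, each integral in Lemma~\ref{lem:lower} equals $2$. The trace norm is then $\gtrsim\hbar^{1-d}\log(1/\hbar)$. If $b=b_{f,\hbar}$ with $f=1$, then $\Lip(b)\lesssim1$. By \eqref{eq:fatou} and \eqref{eq:blower}, the trace norm is $\gtrsim\hbar^{1-d}\sqrt{\log(1/\hbar)}$ for small $\hbar$.
\end{proof}

\subsection{On dimensions three and higher}

In these dimensions, the obstruction comes from many isolated bumps that are smaller than $\hbar$.

\begin{proof}[Proof of Theorem~\ref{thm:opt}\textup{(c)}]
Let $p:=2d/(d+2)$. By \eqref{eq:sym} and monotone convergence, it suffices to bound $\|f\|_{Y_1}$ from below, uniformly over simple functions $f\geq0$ with $\|f\|_p=1$. Let $h_1,\dots,h_I$ be the values of $f$ that are at least $\frac12$, and let $s_1,\dots,s_I$ be the measures of the corresponding level sets. Then $\frac12\leq\sum_kh_k^ps_k\leq1$.

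\smallskip
\emph{Step 1. We construct the test functions.}

Fix a nonzero, even $b_0\in C_c^\infty(\R^d)$ with $b_0\geq0$, supported in the ball of radius $1/(4\sqrt d)$ around the origin. Let $b$ be its translate to the center of $Q$. Translating $b$ amounts to conjugating $\Com(a,b)$ by a modulation, so we may compute with $b_0$. The convolution kernel of $b_0(\hbar P)$ is real and satisfies
\begin{equation}\label{eq:kpos}
k(z)\gtrsim\hbar^{-d}\quad\text{for }|z|\leq\sqrt d\,\hbar.
\end{equation}

Take $1/\hbar$ to be a large integer, and divide $Q$ into $M:=\hbar^{-d}$ cells of side $\hbar$. For each $k$, we select $\lfloor Mh_k^ps_k\rfloor$ cells, using different cells for different $k$. For small $\hbar$, the total number of selected cells lies between $M/4$ and $M$. In a cell with center $x_i$ that was selected for $k$, we place
\[
a_i(x):=h_k(\rho_k-|x-x_i|)_+,\quad\text{where }|B_{\rho_k}|=c_0h_k^{-p}/M.
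\]
Since $h_k\geq\frac12$, we can fix $c_0\in(0,1]$, depending only on $d$, so that $\rho_k\leq\hbar/4$. Let $a:=\sum_ia_i$. The set $\{|\nabla a|=h_k\}$ has measure at most $s_k$, and hence $\|\nabla a\|_{Y_1}\leq\|f\|_{Y_1}$. Because $1/p=1/2+1/d$,
\[
\|a_i\|_2\approx h_k\rho_k^{1+d/2}\approx M^{-1/p}.
\]

\smallskip
\emph{Step 2. We estimate the trace norm from below.}

Let $e_i:=a_i/\|a_i\|_2$, and let $f_i$ be the $L^2$-normalized indicator function of the part of the $i$th cell where $a=0$. Both families are orthonormal. By \eqref{eq:kpos},
\[
\langle e_i,\Com(a,b_0)f_i\rangle=\iint e_i(x)\,a_i(x)\,k(x-y)\,f_i(y)\dd x\dd y\gtrsim\hbar^{-d/2}\|a_i\|_2\approx M^{-1/d}=\hbar.
\]
Therefore \eqref{eq:test} gives $\tn{\Com(a,b)}\gtrsim M\hbar=\hbar^{1-d}$. Comparing with \eqref{eq:main}, we conclude that $1\lesssim K\|f\|_{Y_1}\|\nabla b\|_{Y_2}$. As $b$ does not depend on $f$, this is the desired lower bound.
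\end{proof}

\end{document}
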